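\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\gd}{\bar\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Db}{\overline{\mathcal D}}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\hZ}{\widehat Z}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
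\title{\bf\Large Asymptotic stability and modified scattering for the\\ two-dimensional Dirac--Klein-Gordon system with general couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a massless Dirac field and a massive scalar field in $1+2$ dimensions, coupled through an arbitrary constant matrix in the Dirac equation and an arbitrary Hermitian form in the Klein-Gordon equation. We prove that small localised data produce global solutions with the linear time decay if and only if the couplings satisfy an explicit sign condition. Every charge-conserving coupling satisfies it, which answers a question of Dong and Wyatt. No null structure and no compact support are assumed. We also determine the asymptotics: depending on the couplings, the spinor scatters linearly, acquires a logarithmic phase, or loses all of its charge. The main new step is an energy estimate which splits the spinor at the frequency $t/\log^2t$.
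\end{abstract}

\section{Introduction}

This paper concerns the Dirac--Klein-Gordon (DKG) system
\begin{equation}\label{eq:DKG}
-i\gamma^\mu\del_\mu\psi=vF\psi,\qquad -\Box v+v=\psi^*H\psi,\qquad (\psi,v,\del_tv)(0)=(\psi_0,v_0,v_1),
\end{equation}
for a spinor $\psi:\RR^{1+2}\to\CC^2$ and a scalar $v:\RR^{1+2}\to\RR$. Here $\Box=-\del_t^2+\Delta$, and $F,H$ are constant $2\times2$ matrices. The Dirac matrices anticommute with one another, $\gamma^0$ is Hermitian with square $I_2$, and $\gamma^1,\gamma^2$ are skew-Hermitian with square $-I_2$. Dong and Wyatt \cite{DW} single out the conditions
\[
\textbf{H1a}\quad F^*\gamma^0=\gamma^0F,\qquad \textbf{H1b}\quad F=I_2,\qquad
\textbf{H2a}\quad H^*=H,\qquad \textbf{H2b}\quad H=\gamma^0 .
\]
Condition \textbf{H2a} is needed for $v$ to be real, and we assume it throughout. Condition \textbf{H1a} gives conservation of the charge $\|\psi(t)\|_{L^2}^2$, and we do not assume it. Instead, for $\omega\in\mathbb S^1$ we introduce the rank-one orthogonal projections $\Pi_\pm(\omega)=\frac12(I_2\pm\omega_a\gamma^0\gamma^a)$, the function
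\begin{equation}\label{eq:c}
c(\omega):=i\,\tr\big(\Pi_+(\omega)H\big)\,\tr\big(\Pi_+(\omega)\gamma^0F\big),
\end{equation}
and the sign condition
\[
\textbf{A}\qquad \re c(\omega)\le0\quad\text{for all }\omega\in\mathbb S^1 .
\]
Under \textbf{H1a} both traces in \eqref{eq:c} are real, so \textbf{H1a} implies \textbf{A}.

\subsection{Main results}

We write $r=|x|$ and $\jb z=(1+|z|^2)^{1/2}$.

\begin{theorem}\label{thm:main}
Assume \textbf{H2a} and \textbf{A}. Let $N\ge22$ be an integer and $0<\kappa\le\frac1{10}$. There are $\eps_0,C>0$ such that, if $0<\eps\le\eps_0$ and
\begin{equation}\label{eq:data}
\|\jb x^{N+1}\psi_0\|_{H^N}+\|\jb x^{N+1}v_0\|_{H^{N+1}}+\|\jb x^{N+1}v_1\|_{H^N}\le\eps,
\end{equation}
then \eqref{eq:DKG} has a unique global solution $(\psi,v,\del_tv)\in C([0,\infty);H^N\times H^{N+1}\times H^N)$, and
\begin{equation}\label{eq:decay}
|\psi|\le C\eps\jb{t+r}^{-1/2}\jb{t-r}^{-1+\kappa},\qquad |v|\le C\eps\jb{t+r}^{-1}.
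\end{equation}
The field $v$ scatters linearly in $H^1\times L^2$. There is a continuous function $A_\infty:\RR\times\mathbb S^1\to\CC^2$, with $\Pi_+A_\infty=A_\infty$ and $|A_\infty(q,\omega)|\le C\eps\jb q^{-1+\kappa}$, such that the profile
\begin{equation}\label{eq:profile}
\A(t,q,\omega):=A_\infty\exp\Big(c(\omega)\int_0^{\log t}\frac{|A_\infty|^2\,d\tau}{1-2\re c(\omega)\,|A_\infty|^2\tau}\Big)
\end{equation}
satisfies
\begin{equation}\label{eq:asy}
\big\|\psi(t,x)-r^{-1/2}\A(t,t-r,x/r)\big\|_{L^2(\RR^2)}\le C\eps t^{-1/4+\kappa},\qquad t\ge1.
\end{equation}
In the region $t\ge2\jb{t-r}^2$ the same difference is bounded pointwise by $C\eps t^{-3/2+\kappa}$.
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main}, exactly one of the following cases occurs.
\begin{enumerate}
\item[(i)] $c\equiv0$. This happens if and only if $F\in\CC I_2$ or $H\in\RR\gamma^0$. Then $\psi$ scatters linearly in $L^2$.
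\item[(ii)] $\re c\equiv0$ and $c\not\equiv0$. Then $\A=A_\infty e^{c|A_\infty|^2\log t}$, and $\psi$ does not scatter linearly in $L^2$ unless $A_\infty=0$. Under \textbf{H1a} we have $\|A_\infty\|_{L^2(dq\,d\omega)}=\|\psi_0\|_{L^2}$, so that no nonzero $\psi$ scatters linearly.
\item[(iii)] $\re c\not\equiv0$. Then $\|\psi(t)\|_{L^2}\to0$ as $t\to\infty$.
\end{enumerate}
\end{corollary}

Our second theorem shows that \textbf{A} is necessary for the conclusion of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:converse}
Assume \textbf{H2a}, and suppose that \textbf{A} fails. There are $\varphi\in C_c^\infty(\RR^2;\CC^2)$ and $\tau_0>0$ with the following property. For every $M>0$ and all sufficiently small $\eps>0$, the solution with data $(\epsilon\varphi,0,0)$ satisfies
\[
\jb t^{1/2}\|\psi(t)\|_{L^\infty}>M\eps
\]
at some time $t\le\exp(\tau_0\eps^{-2})$ within its lifespan. In particular, \eqref{eq:decay} does not hold with any constant $C$.
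\end{theorem}

\begin{remark}
Small data global existence under \textbf{H1a} and \textbf{H2a} alone was left open in \cite[Remark 1.4]{DW}, and Theorem \ref{thm:main} establishes it. By Corollary \ref{cor}, among charge-conserving couplings the two families treated in \cite{DW} are, up to constant factors, the only ones with linear scattering.
\end{remark}

\begin{remark}
Let $H=I_2$. The choice $F=\gamma^0$ gives $c=i$, which is case (ii). The choice $F=i\gamma^0$ gives $c=-1$, which is case (iii). For $F=-i\gamma^0$, Theorem \ref{thm:converse} applies.
\end{remark}

\begin{remark}
Theorem \ref{thm:converse} does not assert that a singularity forms, and we do not know whether one does. We also ask for more derivatives of the data than \cite{DW,DLMY,Zhang} need in their special cases. The value $22$ has not been optimised.
\end{remark}

\subsection{Previous work on the DKG system}

In three space dimensions the small data theory goes back to Bachelot \cite{Bachelot}. For a massive spinor and a massless scalar, Borges \cite{Borges} recently proved modified scattering. In two dimensions with both fields massive, see \cite{ST,OTT,BB}.

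For \eqref{eq:DKG} with \textbf{H1b} and \textbf{H2b}, Gr\"unrock and Pecher \cite{GP} proved global existence for large data. The first decay and scattering results are due to Dong and Wyatt \cite{DW}. They treat small, compactly supported data under either \textbf{H1b} and \textbf{H2a}, or \textbf{H1a} and \textbf{H2b}, and obtain $|\psi|\lesssim\eps t^{-1/2}\jb{t-r}^{-1/2}$. Under \textbf{H1b} and \textbf{H2b}, the support assumption was removed by Dong, Li, Ma and Yuan \cite{DLMY}, and by a different method by Zhang \cite{Zhang}. In all of these results $c\equiv0$. We know of no earlier global result for \eqref{eq:DKG} with $c\not\equiv0$.

\subsection{Major difficulties}

This subsection and the next are informal. Near the light cone $v$ is close to $\psi^*H\psi$. Along outgoing rays, $A=r^{1/2}\Pi_+\psi$ therefore nearly solves $dA/d(\log t)=c|A|^2A$. If $c\not\equiv0$, the derivatives of $A$ can grow like $\log t$.

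The main obstacle is the energy estimate. Let $\Psi$ and $V$ be top order derivatives of $\psi$ and $v$. Each drives the other through a coefficient of size $\eps t^{-1/2}$, so the standard estimates only give growth like $\exp(C\eps t^{1/2})$. The works \cite{DW,DLMY,Zhang} overcome this with the null structure of the form $\Psi^*\gamma^0\psi$, which is absent here. Normal forms, applied in the usual way, lose a derivative.

\subsection{Key ingredients and new ideas}

We use the normal forms of Shatah \cite{Shatah}, in the versions of Tsutsumi \cite{Tsutsumi} and Dong--Wyatt \cite{DW}. We also use Alinhac's ghost weight \cite{Alinhac}, as adapted to Klein-Gordon and Dirac fields in \cite{Dong,DW,DLMY}. Recovering $\psi$ from an auxiliary wave to gain decay in $t-r$ follows \cite{Bournaveas,DLMY}.

The first new ingredient is a second correction, applied after the normal form for the Dirac equation. It moves the worst error into the range of $\Pi_-$, where it pairs two ghost weight norms and no derivative is lost (Lemma \ref{lem:response}). Schematically, each dyadic time interval gives
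\[
\|\Psi\|\lesssim\eps\,t^{-1/2}\log t\,\|\del V\|,\qquad\text{while the energy inequality gives}\qquad \|\del V\|\lesssim\eps\,t^{1/2}\|\Psi\|.
\]
The logarithm comes from the growth of $\del A$, and it prevents these two bounds from closing.

The second new ingredient recovers this logarithm. We split $\Psi$ at the frequency $\Lambda=t/\log^2t$. Above $\Lambda$, the smoothing in the Klein-Gordon equation limits the growth to $\exp(C\eps\sqrt{t/\Lambda})\sim t^{C\eps}$ (Lemma \ref{lem:high}). Below $\Lambda$, a normal form and an integration by parts give $\|\del V\|\lesssim\eps\Lambda t^{-1/2}\log t\,\|\Psi\|$, which is one logarithm better than the energy inequality (Proposition \ref{prop:KG}).

\subsection{Wave--Klein-Gordon literature}

For two-dimensional wave--Klein-Gordon systems with quadratic terms, see for instance \cite{Stingo,Ma,Dong,DGL}. Cubic systems under a weak null condition are treated in \cite{Cheng}. Condition \textbf{A} is the analogue of the Agemi condition for cubic wave equations in the plane. Our analysis along rays and the profile \eqref{eq:profile} are modelled on that theory; see \cite{KMS,KMaS} and the references there.

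\medskip\noindent\textbf{Outline.} Section \ref{sec:pre} collects notation and linear estimates, and Section \ref{sec:structure} describes the structure of the system. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:converse} in Appendix \ref{sec:converse}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}

We write $\|\cdot\|$ for the norm of $L^2(\RR^2)$, and set
\[
\omega=x/r,\qquad q=t-r,\qquad \rho=\jb{t+r},\qquad w=\jb q^{3/5},\qquad \ell(t)=\log(e+t).
\]
Repeated Roman indices are summed over $1,2$. The vector fields we use are
\[
\Omega=x_1\del_2-x_2\del_1,\quad L_a=t\del_a+x_a\del_t,\quad L_0=t\del_t+r\del_r,\quad \del_\pm=\del_t\pm\del_r,\quad \del_\perp=r^{-1}\Omega .
\]
The good derivatives are $\gd=(\del_+,\del_\perp)$. The basic null form is
\[
Q_0(f,g)=-\del_tf\,\del_tg+\del_af\,\del_ag=-\tfrac12(\del_+f\,\del_-g+\del_-f\,\del_+g)+\del_\perp f\,\del_\perp g .
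\]
The letter $Z$ stands for any of $\del_t,\del_1,\del_2,\Omega,L_1,L_2$, and $Z^I$ for a product of $|I|$ such fields. We put $|u|_k=\sum_{|I|\le k}|Z^Iu|$. The fields $Z$ commute with $\Box$, and $ZQ_0(f,g)=Q_0(Zf,g)+Q_0(f,Zg)$.

The matrices $\alpha^a=\gamma^0\gamma^a$ are Hermitian, anticommute, and square to $I_2$. Put
\[
\D=\del_t+\alpha^a\del_a,\qquad \Db=\del_t-\alpha^a\del_a,\qquad G=i\gamma^0F .
\]
Then $\D\Db=\Db\D=-\Box$, and the Dirac equation reads $\D\psi=vG\psi$. Following \cite{Bachelot}, $\hZ$ denotes the fields $\del_\mu$, $\widehat\Omega=\Omega+\frac12\alpha^1\alpha^2$ and $\widehat L_a=L_a-\frac12\alpha^a$. They satisfy $\D\hZ^I=\gamma^0\hZ^I\gamma^0\D$. The difference $\hZ^I-Z^I$ is a combination of lower order products with constant matrix coefficients.

We write $u_\pm=\Pi_\pm u$ and $\sigma=\omega_1\alpha^2-\omega_2\alpha^1$. The matrix $\sigma$ is Hermitian, $\sigma\Pi_\pm=\Pi_\mp\sigma$, and
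\begin{equation}\label{eq:frame}
\D=\Pi_+\del_++\Pi_-\del_-+\sigma\del_\perp,\qquad \Db=\Pi_+\del_-+\Pi_-\del_+-\sigma\del_\perp .
\end{equation}
Finally, $\chi=\chi_0(r/\jb t)$, where $0\le\chi_0\le1$ is smooth, vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Where $\chi\neq1$ we have $\jb q\sim\rho$. Moreover $|\del^j(\chi\Pi_\pm)|\lesssim\rho^{-j}$.

\subsection{Weighted energy estimates}

For a time interval $\J=[t_1,t_2]$ we abbreviate $L^p(\J;L^2(\RR^2))$ to $L^pL^2$, and define
\begin{align*}
\|u\|_{X(\J)}&=\|(\del u,u)\|_{L^\infty L^2}+\|w^{-1}(\gd u,u)\|_{L^2L^2},\\
\|u\|_{Y(\J)}&=\|u\|_{L^\infty L^2}+\|w^{-1}u_-\|_{L^2L^2}.
\end{align*}
Let $p=\int_q^\infty\jb s^{-6/5}ds$, a bounded function.

\begin{lemma}\label{lem:ghost}
The following estimates hold with constants independent of $\J$. If $u$ is real and $-\Box u+u=f$, then
\begin{equation}\label{eq:X}
\|u\|_{X(\J)}^2\lesssim\|(\del u,u)(t_1)\|^2+\sup_{t\in\J}\Big|\int_{t_1}^t\!\int e^p\,\del_tu\,f\,dx\,ds\Big|,
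\end{equation}
and hence $\|u\|_{X(\J)}\lesssim\|(\del u,u)(t_1)\|+\|f\|_{L^1L^2}$. For any $u$,
\begin{equation}\label{eq:waveghost}
\|w^{-1}\gd u\|_{L^2L^2}\lesssim\|\del u(t_1)\|+\|\Box u\|_{L^1L^2}.
\end{equation}
If $\D u=g_1+\Pi_-g_2$, then
\begin{equation}\label{eq:Y}
\|u\|_{Y(\J)}\lesssim\|u(t_1)\|+\|g_1\|_{L^1L^2}+\|wg_2\|_{L^2L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Integrate the following identities, in which $m\in\{0,1\}$, and use the Cauchy--Schwarz inequality:
\begin{gather*}
\del_t\big(e^p(|\del u|^2+mu^2)\big)-2\del_a(e^p\del_tu\,\del_au)+e^pw^{-2}(|\gd u|^2+mu^2)=2e^p\del_tu\,(-\Box u+mu),\\
\del_t(e^p|u|^2)+\del_a(e^pu^*\alpha^au)+2e^pw^{-2}|u_-|^2=2e^p\re(u^*\D u).\qedhere
\end{gather*}
\end{proof}

\subsection{Estimates for null forms and derivatives}

The next inequalities are well known; compare \cite{Sogge,DW,DLMY}.

\begin{lemma}
We have
\begin{align}
\jb q|\del u|+\rho|\gd u|&\lesssim|Zu|+|L_0u|,\label{eq:good}\\
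\rho|Q_0(f,g)|&\lesssim|Zf|\,(|Zg|+|L_0g|),\label{eq:null}\\
|u|&\lesssim\jb q\rho^{-1}|\del u|_1+|-\Box u+u|,\label{eq:mass}\\
|L_0u|&\lesssim|Zu|+\rho|\D u|\qquad\text{for spinors }u.\label{eq:L0}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:good}, use $(t\pm r)\del_\pm=L_0\pm\omega_aL_a$ and $\del_\perp=r^{-1}\Omega=t^{-1}(\omega_1L_2-\omega_2L_1)$. For \eqref{eq:null}, use
\[
tQ_0(f,g)=L_af\,\del_ag-\del_tf\,L_0g,\qquad x_aQ_0(f,g)=\del_af\,L_0g-L_af\,\del_tg+(x_a\del_b-x_b\del_a)f\,\del_bg .
\]
Estimate \eqref{eq:mass} is trivial if $t\le1$ or $r\ge2t$. Otherwise it follows from $t^2\Box=-(t^2-r^2)\del_t^2+tL_a\del_a-x_aL_a\del_t$. Finally, \eqref{eq:L0} follows from $(t+x_a\alpha^a)\D=L_0+\alpha^aL_a+\alpha^1\alpha^2\Omega$.
\end{proof}

\subsection{Sobolev inequalities and linear decay}

We quote three results. Parts (a) and (b) are due to Georgiev; see \cite{Georgiev}, and \cite[\S2]{DLMY}, \cite[\S2]{Dong} for these forms. Part (c) is H\"ormander's $L^1$--$L^\infty$ estimate \cite{Hormander}.

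\begin{lemma}\label{lem:quoted}
For smooth, sufficiently decaying functions on $[0,t]\times\RR^2$:
\begin{enumerate}
\item[(a)] $\rho^{1/2}|u(t,x)|\lesssim\||u|_3(t)\|$.
\item[(b)] If $-\Box u+u=f$ and $\|\rho|f|_4(s)\|\le b\jb s^{-1/4}$ for $0\le s\le t$, then $\rho|u(t,x)|\lesssim b+\|\jb x^2|u|_5(0)\|$.
\item[(c)] If $-\Box u=f$ with zero data, then $\rho^{1/2}|u(t,x)|\lesssim\int_0^t\jb s^{-1/2}\big\|(|f|_1+|L_0f|)(s)\big\|_{L^1(\RR^2)}\,ds$.
\end{enumerate}
\end{lemma}

\section{Structure of the equations}\label{sec:structure}

\subsection{Transformations}

For a scalar $U$ and a spinor $\phi$, the product rule for $\Box$ gives
\begin{equation}\label{eq:NF}
U\phi=(-\Box U+U)\phi-\D\Db(U\phi)-U\Box\phi-2Q_0(U,\phi).
\end{equation}
As in \cite{Tsutsumi,DW}, we put $\tilde v=v-\psi^*H\psi$ and $\tilde\psi=\psi+\Db(vG\psi)$. Using \eqref{eq:NF} and $\Box\psi=-\Db(vG\psi)$, we find
\begin{align}
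-\Box\tilde v+\tilde v&=f_0:=2Q_0(\psi^*,H\psi)-2\re\big(\psi^*H\Db(vG\psi)\big),\label{eq:f0}\\
\D\tilde\psi&=(\psi^*H\psi)G\psi+g_0,\qquad g_0:=vG\Db(vG\psi)-2Q_0(v,G\psi).\label{eq:g0}
\end{align}

\subsection{The outgoing component}

Since $\sigma\Omega=\sigma\widehat\Omega+\frac12\omega_a\alpha^a$, applying $\Pi_+$ to \eqref{eq:frame} gives
\begin{equation}\label{eq:transport}
\del_+(r^{1/2}u_+)=r^{1/2}\Pi_+\D u-r^{-1/2}\sigma(\widehat\Omega u)_- .
\end{equation}
For any matrix $\Gamma$ we have $\Pi_+\Gamma\Pi_+=\tr(\Pi_+\Gamma)\Pi_+$. Hence
\begin{equation}\label{eq:cubic}
(\psi^*H\psi)\Pi_+G\psi=c(\omega)|\psi_+|^2\psi_++\mathcal T .
\end{equation}
Here $\mathcal T$ is a sum of terms which are trilinear in $\psi_\pm$ and their conjugates, contain at least one factor $\psi_-$ or its conjugate, and have bounded coefficients depending only on $\omega$.

\subsection{Decay away from the light cone}

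\begin{lemma}\label{lem:interior}
Let $0<\delta\le\frac1{20}$. Suppose that $u$ is smooth, vanishes near $t=0$, and satisfies $|\D u|_2\le\rho^{-3/2+5\delta}\jb q^{-1}$ on $[0,T)\times\RR^2$. Then $\jb q|u|+\rho|u_-|\lesssim\rho^{-1/2+6\delta}$ there, uniformly in $T$.
\end{lemma}

\begin{proof}
Let $-\Box\Phi=\D u$ with zero data, so that $u=\Db\Phi$. The smooth function
\[
m=(1+t^2+r^2)^{-1/4+5\delta/2}\big(1+t^2+r^2+(t^2-r^2)^2\big)^{-1/2}\sim\rho^{-3/2+5\delta}\jb q^{-1}
\]
satisfies $|m|_1+|L_0m|\lesssim m$ and $\|m(s)\|_{L^1}\lesssim\jb s^{-1/2+5\delta}\ell(s)$. The forward fundamental solution of $-\Box$ is nonnegative. Thus Lemma \ref{lem:quoted}(c), applied with the source $m$, gives $|\Phi|_2\lesssim\rho^{-1/2+6\delta}$.

Next we use the identity $L_0^2+L_0=L_1^2+L_2^2-\Omega^2-(t^2-r^2)\Box$. It shows that $|(L_0^2+L_0)\Phi|\lesssim\rho^{-1/2+6\delta}$. Therefore
\[
|L_0\Phi(t,x)|=\Big|\int_0^1\big((L_0^2+L_0)\Phi\big)(\lambda t,\lambda x)\,d\lambda\Big|\lesssim\rho^{-1/2+6\delta}.
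\]
By \eqref{eq:frame}, $|u|\lesssim|\del\Phi|$ and $|u_-|\lesssim|\gd\Phi|$. Now apply \eqref{eq:good}.
\end{proof}

\subsection{A transformation without loss of derivatives}

\begin{lemma}\label{lem:response}
Let $\J=[t_1,t_2]$ be an interval on which $\jb t\sim T\ge1$, and write $\ell=\ell(T)$. Suppose that on $\J\times\RR^2$ the spinor $\phi$ satisfies
\begin{gather*}
|\phi|\le T^{-1/2},\qquad w^2|\del\phi|\le\ell T^{-1/2},\qquad |\del_+\phi|+(1-\chi)|\del\phi|\le\ell T^{-3/2},\\
w\big(|\gd\phi|+|\gd\del\phi|+|\Box\phi|\big)\le T^{-5/4}.
\end{gather*}
If $U$ is a scalar, $\D u=U\phi$ and $u(t_1)=0$, then
\[
\|u\|_{Y(\J)}\lesssim\ell T^{-1/2}\|U\|_{X(\J)}+T^{1/2}\|-\Box U+U\|_{L^\infty L^2}.
\]
\end{lemma}

\begin{proof}
Put $b=\chi\Pi_+\del_-\phi$. Both $b$ and $\del_-b$ lie in the range of $\Pi_+$, so \eqref{eq:frame} gives
\[
\D(Ub)=\del_+U\,b+\del_\perp U\,\sigma b+U\D b,\qquad \D b=\del_+b+\sigma\del_\perp b .
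\]
Note that $\sigma b=\Pi_-\sigma b$. Note also that $w|\D b|\lesssim w|\gd\del\phi|+T^{-1}w|\del\phi|\lesssim T^{-5/4}$. We expand $Q_0$ in \eqref{eq:NF} and use the first identity to remove $\del_+U\,b$. The result is $U\phi=\D\mathcal C+R_1+\Pi_-R_2$, where
\begin{align*}
\mathcal C&=Ub-\Db(U\phi),\qquad\qquad R_2=\chi\,\del_+U\,\del_-\phi-\del_\perp U\,\sigma b,\\
R_1&=(-\Box U+U)\phi+\del_-U\,\del_+\phi+(1-\chi)\del_+U\,\del_-\phi-\big(U\Box\phi+U\D b+2\del_\perp U\,\del_\perp\phi\big).
\end{align*}
In $L^1L^2$, the first term of $R_1$ is $O(T^{1/2}\|-\Box U+U\|_{L^\infty L^2})$, and the next two are $O(\ell T^{-1/2}\|U\|_X)$. The bracket is bounded by $T^{1/2}T^{-5/4}\|w^{-1}(U,\gd U)\|_{L^2L^2}$, up to a constant. Next,
\[
\|wR_2\|_{L^2L^2}\lesssim\|w^2\del\phi\|_{L^\infty}\|w^{-1}\gd U\|_{L^2L^2}\le\ell T^{-1/2}\|U\|_X .
\]
Finally, $|\mathcal C|\lesssim\ell T^{-1/2}(|\del U|+|U|)$. By \eqref{eq:frame}, $|\mathcal C_-|\lesssim|\gd(U\phi)|\lesssim T^{-1/2}(|\gd U|+|U|)$. Hence $\|\mathcal C\|_Y\lesssim\ell T^{-1/2}\|U\|_X$, and it remains to apply \eqref{eq:Y} to $u-\mathcal C$.
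\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Bootstrap assumptions and preliminary estimates}

Fix
\[
\delta=\frac\kappa{20},\qquad \theta=6\delta,\qquad \nu=\frac{\delta}{4(N+1)},\qquad \delta_k=4(k+1)\nu\quad(0\le k\le N).
\]
Thus $\delta_k\le\delta$ and $\delta_k-\delta_{k-1}=4\nu$. Until Section \ref{sec:end} the data belong to $C_c^\infty$ and satisfy \eqref{eq:data}. The solution is then smooth, is compactly supported at each time, and continues as long as its $H^N\times H^{N+1}\times H^N$ norm is bounded. For small $\eps$ it exists on $[0,1]$, where standard weighted energy estimates and the Sobolev inequality give
\begin{equation}\label{eq:local}
\sum_{j\le N}\|\jb x^{N+1}\del^j(\psi,v,\del v)\|\lesssim\eps,\qquad |\psi|_{N-4}+|v|_{N-4}\lesssim\eps\jb x^{-5}\qquad(0\le t\le1).
\end{equation}

We call $\W=\{t\ge2\jb q^2\}$ the wave zone. In $\W$ we have $r\sim t\sim\rho$. Outside $\W$ and on its boundary we have $\rho\lesssim\jb q^2$. The ray $t\mapsto(t,(t-q)\omega)$ is an integral curve of $\del_+$ and enters $\W$ at time $t_q=2\jb q^2$. Put $A=r^{1/2}\psi_+$.

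To prepare for Theorem \ref{thm:converse} as well, we replace \textbf{A} by a weaker hypothesis. We assume that the solution exists on $[0,T_*)$, with $T_*>1$, and that for some constant $C_*$
\begin{equation}\label{eq:S}
\int_{t_q}^{T_*}\max\{\re c(\omega),0\}\,|A|^2\,\frac{dt}t\le C_*\qquad\text{along every ray with }t_q<T_* .
\end{equation}
Under \textbf{A} this holds with $C_*=0$.

With $\eps_1=C_1\eps$, the bootstrap assumptions on a subinterval $[0,T_1)$ of $[0,T_*)$ are
\begin{align}
\|\hZ^I\psi\|_{Y([0,t])}+\ell(t)\jb t^{-1/2}\|Z^Iv\|_{X([0,t])}&\le\eps_1\jb t^{\delta_{|I|}},\qquad|I|\le N,\label{eq:B1}\\
\rho^{1/2}\jb q^{3/4}|\psi|_{N-10}+\rho|v|_{N-10}&\le\eps_1\rho^{\delta}.\label{eq:B2}
\end{align}
By \eqref{eq:local} they hold on $[0,1]$ if $C_1$ is large. Implicit constants may depend on $F,H,N,\kappa,C_*$, but not on $C_1,\eps,T_1,T_*$. We take $\eps$ small in terms of $F,H,N,\kappa,C_*,C_1$, and in particular $\eps_1^2\le\eps\le1$.

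\begin{lemma}\label{lem:weak}
On $[0,T_1)$ we have
\begin{gather}
|\tilde v|_{N-6}\lesssim\eps\rho^{-1},\qquad |\tilde v|_1\lesssim\eps\jb q\rho^{-2+\theta},\qquad \|f_0\|+\|g_0\|\lesssim\eps\jb t^{-3/2+\theta},\label{eq:weakv}\\
\jb q|\hZ^I\psi|+\rho|(\hZ^I\psi)_-|\lesssim\eps\rho^{-1/2+\theta},\qquad|I|\le N-9 .\label{eq:weakpsi}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1: the scalar field.} By \eqref{eq:L0} and \eqref{eq:B2}, $|L_0Z^K\psi|\lesssim\eps_1\rho^{-1/2+2\delta}$ for $|K|\le N-11$. Differentiate \eqref{eq:f0} at most $m\le N-2$ times. In the null forms use \eqref{eq:null}, with $L_0$ on the factor of lower order. In the cubic terms use \eqref{eq:B2} for the two factors of lowest order. This gives
\begin{equation}\label{eq:f0bound}
\rho|f_0|_m\lesssim\eps_1\rho^{-1/2+2\delta}|\psi|_{m+1}+\eps_1^2\rho^{2\delta}\jb q^{-3/2}|v|_{m+1}.
\end{equation}
By \eqref{eq:mass} and \eqref{eq:B2},
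\[
\jb q^{-1}|v|_{N-1}\lesssim\rho^{-1}|\del v|_N+\eps_1\rho^{-1/2+\delta}|\psi|_{N-1}.
\]
Hence \eqref{eq:B1} gives $\|\rho|f_0|_{N-2}\|\lesssim\eps\jb t^{-1/2+4\delta}$. This bounds $\|f_0\|$, and Lemma \ref{lem:quoted}(b) yields $|\tilde v|_{N-6}\lesssim\eps\rho^{-1}$. From \eqref{eq:f0bound} with $m=1$ and \eqref{eq:B2} we get $|f_0|_1\lesssim\eps\rho^{-2+3\delta}$. The bound for $|\tilde v|_1$ now follows from \eqref{eq:mass}.

\textbf{Step 2: the spinor.} Lemma \ref{lem:quoted}(a) gives $|\psi|_{N-3}\lesssim\eps_1\rho^{-1/2+\delta}$. By Step 1, $|v|_{N-6}\lesssim\eps\rho^{-1+2\delta}$. Then \eqref{eq:L0} gives $|L_0Z^K\psi|\lesssim\eps_1\rho^{-1/2+3\delta}$ for $|K|\le N-7$. Using \eqref{eq:null}, and \eqref{eq:B2} for the two lowest factors of the cubic term, we obtain
\[
|g_0|_{N-7}\lesssim\eps\rho^{-5/2+5\delta},\qquad |(\psi^*H\psi)G\psi|_{N-7}\lesssim\eps\rho^{-3/2+3\delta}\jb q^{-3/2}.
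\]
This bounds $\|g_0\|$, and shows that $|\D\tilde\psi|_{N-7}\lesssim\eps\rho^{-3/2+5\delta}\jb q^{-1}$.

Let $\chi_1(t)$ be smooth, vanish near $0$ and equal $1$ for $t\ge1$. For $|I|\le N-9$ we apply Lemma \ref{lem:interior} to $\chi_1\hZ^I\tilde\psi$, using \eqref{eq:local} for $t\le1$. This proves \eqref{eq:weakpsi} with $\tilde\psi$ in place of $\psi$. Since $|\psi-\tilde\psi|_{N-9}\lesssim|v\psi|_{N-8}\lesssim\eps\rho^{-3/2+3\delta}$, it holds for $\psi$ too.
\end{proof}

\subsection{Improved pointwise estimates}

\begin{proposition}\label{prop:sharp}
On $[0,T_1)$ we have
\begin{gather}
|\psi|\lesssim\eps\rho^{-1/2}\jb q^{-1+2\theta},\qquad |v|\lesssim\eps\rho^{-1},\label{eq:P1}\\
w^2|\del\psi|\lesssim\eps\,\ell(t)\rho^{-1/2},\qquad |\del_+\psi|\lesssim\eps\rho^{-3/2},\label{eq:P2}\\
|\psi|_{N-10}\lesssim\eps\rho^{-1/2+\nu/2}\jb q^{-3/4},\qquad |v|_{N-10}\lesssim\eps\rho^{-1+\nu}.\label{eq:P3}
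\end{gather}
Moreover, in $\W$,
\begin{equation}\label{eq:ODE}
\del_+A=\frac{c(\omega)}t|A|^2A+E,\qquad |E|+|\del_tE|\lesssim\eps t^{-2+3\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Since $v=\tilde v+\psi^*H\psi$, the bounds for $v$ follow from those for $\psi$ and \eqref{eq:weakv}. Outside $\W$ and on its boundary, \eqref{eq:weakpsi} gives the first of the following estimates. The second then follows from \eqref{eq:good} and \eqref{eq:L0}:
\begin{equation}\label{eq:outside}
|\psi|_{N-9}\lesssim\eps\rho^{-1/2}\jb q^{-1+2\theta},\qquad \jb q|\del\psi|+\rho|\gd\psi|\lesssim\eps\rho^{-1/2}\jb q^{-1+2\theta}.
\end{equation}
This proves \eqref{eq:P1}--\eqref{eq:P3} in that region. From now on we work in $\W$.

\textbf{Step 1: the spinor itself.} By \eqref{eq:transport} and \eqref{eq:cubic}, the equation in \eqref{eq:ODE} holds with
\[
E=r^{1/2}\tilde v\,\Pi_+G\psi+r^{1/2}\mathcal T+\frac{cq}{rt}|A|^2A-r^{-1/2}\sigma(\widehat\Omega\psi)_- .
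\]
As $\del_t$ commutes with functions of $x$, Lemma \ref{lem:weak} gives the stated bounds for $E$ and $\del_tE$. In particular
\[
\del_+|A|\le\frac{\re c}t|A|^3+|E|,\qquad \int_{t_q}^{T_1}|E|\,dt\lesssim\eps\jb q^{-2+6\theta}.
\]
Gronwall's inequality, \eqref{eq:S} and \eqref{eq:outside} give $|A|\lesssim\eps\jb q^{-1+2\theta}$. Together with \eqref{eq:weakpsi} for $\psi_-$, this proves \eqref{eq:P1}.

\textbf{Step 2: first derivatives.} Let $B=\del_tA$ and $\beta=\re(A^*B)$. By \eqref{eq:weakpsi}, $|A|+|B|\lesssim\eps t^\theta$. Differentiating \eqref{eq:ODE}, we get
\[
\del_+B=\frac ct\big(|A|^2B+2\beta A\big)+O(\eps t^{-2+3\theta}),\qquad
\del_+\beta=\frac{4\re c}t|A|^2\beta+O(\eps^2t^{-2+4\theta}).
\]
At $t=t_q$, \eqref{eq:outside} gives $|B|\lesssim\eps\jb q^{-2+2\theta}$. The equation for $\beta$ and \eqref{eq:S} therefore give $|\beta|\lesssim\eps^2\jb q^{-3/2}$. Consequently
\[
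\del_+|B|\le\frac{\re c}t|A|^2|B|+C\eps^3\jb q^{-3/2}t^{-1}+C\eps t^{-2+3\theta},
\]
and so $|B|\lesssim\eps\,\ell(t)\jb q^{-3/2}$. Now $|\del\psi|\lesssim r^{-1/2}|B|+|(\del_t\psi)_-|+|\gd\psi|$. The last two terms are $O(\eps t^{-3/2+\theta})$ by \eqref{eq:weakpsi}, \eqref{eq:good}, \eqref{eq:L0} and \eqref{eq:P1}. Since $t\ge\jb q^2$, the first bound in \eqref{eq:P2} follows.

For the second bound, \eqref{eq:ODE} gives $\del_+\psi_+=r^{-1/2}\del_+A-\psi_+/(2r)=O(\eps t^{-3/2})$. Since $r\del_+=\omega_aL_a-q\del_r$, we also have
\[
r\del_+\psi_-=\omega_a(\widehat L_a\psi)_--\tfrac12\psi_--q\,\omega_a(\del_a\psi)_-=O(\eps\jb qt^{-3/2+\theta})=O(\eps t^{-1/2}).
\]

\textbf{Step 3: higher derivatives.} For $k\le N-10$ put
\[
n_k=\eps\jb q^{-1+2\theta}+\sum_{|I|\le k}r^{1/2}|(\hZ^I\psi)_+| .
\]
Lemma \ref{lem:weak} gives $t^{1/2}|\psi|_k\lesssim n_k$ and $t|v|_k\lesssim\eps+\sum_{i+j\le k}n_in_j$. Applying \eqref{eq:transport} to $\hZ^I\psi$, we find
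\[
\del_+n_k\lesssim t^{-1}\Big(\eps n_k+\sum_{i+j+l\le k}n_in_jn_l\Big)+\eps t^{-2+\theta}.
\]
We claim that $n_k\lesssim\eps\jb q^{-1+2\theta}t^{k\nu/(2N)}$. For $k=0$ this is Step 1. For $k\ge1$, the products containing $n_k$ are $O(\eps^2n_k)$, and the others are controlled by induction. Gronwall's inequality and \eqref{eq:outside} then give the claim, provided $C\eps\le\nu/(4N)$. This proves \eqref{eq:P3}.
\end{proof}

By \eqref{eq:good}, \eqref{eq:L0} and $\Box\psi=-\Db(vG\psi)$, the bounds \eqref{eq:P3} imply that $\phi=\hZ^K\psi$ satisfies
\begin{equation}\label{eq:P4}
\jb q\big(|\del\phi|+|\del^2\phi|\big)+\rho\big(|\gd\phi|+|\gd\del\phi|+|\Box\phi|\big)\lesssim\eps\rho^{-1/2+2\nu}\jb q^{-3/4},\qquad|K|\le N-12 .
\end{equation}

\subsection{Improved energy estimates for the Dirac field}

We first dispose of $I=0$ in \eqref{eq:B1}. By \eqref{eq:Y} and \eqref{eq:P1}, $\|\psi\|_{Y([0,t])}\lesssim\eps\jb t^{\delta_0}$. By \eqref{eq:X} and \eqref{eq:weakv}, $\|\tilde v\|_{X([0,t])}\lesssim\eps$. By \eqref{eq:P3},
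\begin{equation}\label{eq:quad}
\big\||\psi^*H\psi|_1(t)\big\|\lesssim\eps\jb t^{-1/2+\nu}.
\end{equation}
Hence $\|v\|_{X([0,t])}\lesssim\eps\jb t^\nu$.

Now fix $I$ with $1\le k=|I|\le N$, and put $\Psi=\hZ^I\psi$ and $V=Z^Iv$. Then
\begin{equation}\label{eq:lin}
\D\Psi=g:=vG\Psi+VG\psi+g',\qquad -\Box V+V=2\re(\psi^*H\Psi)+f'.
\end{equation}
The source $g$ is a sum of terms $(Z^Jv)\,\Gamma\hZ^K\psi$, where $\Gamma$ is a constant matrix and $|J|+|K|\le k$. In $g'$ we have $|J|,|K|\le k-1$. We say that a term is of \emph{type I} if $|J|\le|K|$, and of \emph{type II} otherwise. Since $N\ge22$, we have $|J|\le N-11$ for type I and $|K|\le N-12$ for type II.

Write $g'=g'_{\rm I}+g'_{\rm II}$ accordingly. The term $f'$ is a sum of products of two derivatives of $\psi$, both of order at most $k-1$. We estimate the factor of lower order by \eqref{eq:P3} and the other by \eqref{eq:B1}. Since $\delta_{k-1}+\nu=\delta_k-3\nu$, this gives
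\begin{equation}\label{eq:lot}
\jb t\|g'_{\rm I}\|+\|\nabla g'_{\rm II}\|+\jb t^{1/2}\|f'\|\lesssim\eps\jb t^{\delta_k-3\nu}.
\end{equation}
With \eqref{eq:P1} for the top order terms, we also get
\begin{equation}\label{eq:KGsource}
\|(-\Box+1)Z^Jv\|\lesssim\eps\jb t^{-1/2+\delta_{|J|}},\qquad|J|\le N .
\end{equation}

Fix $t<T_1$, and cover $[0,t]$ by the intervals $\J=[T-1,2T-1]\cap[0,t]$ with $T=1,2,4,\dots$. On each of them we write
\[
\ell=\ell(T),\qquad \Lambda=T/\ell^2\ge\tfrac12,\qquad \N=\eps_1T^{\delta_k}.
\]
We regard \eqref{eq:lin} as linear equations with given sources. Then $\Psi$ and $V$ are the sums of the free evolutions of their data and of one \emph{contribution} from each $\J$. This contribution is the solution with zero data whose source is restricted to $\J$. It vanishes before $\J$ and is free after $\J$. By Lemma \ref{lem:ghost}, its norm on $[0,t]$ is controlled by its norm on $\J$.

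\begin{proposition}\label{prop:Dirac}
We have $\|\Psi\|_{Y([0,t])}\lesssim\eps\jb t^{\delta_k}$.
\end{proposition}

\begin{proof}
It suffices to bound the contribution of $\J$ by $C\eps T^{\delta_k}$. For terms of type I this follows from \eqref{eq:Y}, \eqref{eq:P1} and \eqref{eq:lot}.

For a term of type II we use Lemma \ref{lem:response} with $U=Z^Jv$ and $\phi=\Gamma\hZ^K\psi$. By \eqref{eq:B1} and \eqref{eq:KGsource},
\[
\ell T^{-1/2}\|U\|_{X(\J)}+T^{1/2}\|-\Box U+U\|_{L^\infty L^2}\lesssim T^{\delta_{|J|}}.
\]
If $K=0$, then $\phi/(C\eps)$ satisfies the hypotheses of the lemma by \eqref{eq:P1}, \eqref{eq:P2} and \eqref{eq:P4}. If $K\ne0$, then $\phi/(C\eps T^{2\nu})$ satisfies them by \eqref{eq:P3} and \eqref{eq:P4}. In the latter case $|J|\le k-1$, so $\delta_{|J|}+2\nu\le\delta_k$.
\end{proof}

\subsection{Improved energy estimates for the Klein-Gordon field}

Fix one interval $\J=[t_1,t_2]$. Let $P$ be a spatial Fourier multiplier with symbol $m_0(\xi/\Lambda)$, where $m_0\in C_c^\infty$ is real, radial and equal to $1$ on the unit ball. Put $P_>=1-P$. The kernel of $P$ is $\Lambda^2$ times a fixed Schwartz function of $\Lambda x$. Since $w(t,x)\lesssim\jb{x-y}w(t,y)$, the mean value theorem and Young's inequality give
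\begin{equation}\label{eq:comm}
\|[P,h]u\|\lesssim\Lambda^{-1}\|w^j\nabla h\|_{L^\infty}\|w^{-j}u\|,\qquad j=0,1 .
\end{equation}
We also have $|\Pi_-(x/|x|)-\Pi_-(y/|y|)|\lesssim|x-y|/|x|$. The same argument therefore gives, on $\J$,
\begin{equation}\label{eq:Pminus}
\big\|\mathbf 1_{\{r\ge\jb t/4\}}\,w^{-1}\Pi_-\nabla^jPu\big\|\lesssim\Lambda^j\big(\|w^{-1}u_-\|+T^{-1}\|u\|\big),\qquad j=0,1 .
\end{equation}

We begin with the high frequencies.

\begin{lemma}\label{lem:high}
On $\J$ we have $\|P_>\Psi\|\lesssim\eps T^{\delta_k}/\ell$.
\end{lemma}

\begin{proof}
In this proof $\Lambda$ stays fixed, but all time integrals are over $[0,t_2]$. Applying $P_>$ to \eqref{eq:lin}, we get
\begin{align*}
\D P_>\Psi&=vGP_>\Psi+(P_>V)G\psi+R_1,& R_1&=P_>g'-[P,vG]\Psi-[P,G\psi]V,\\
(-\Box+1)P_>V&=2\re(\psi^*HP_>\Psi)+R_2,& R_2&=P_>f'-2\re\big([P,\psi^*H]\Psi\big).
\end{align*}
By \eqref{eq:comm}, \eqref{eq:P3} and \eqref{eq:B1},
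\begin{gather*}
\|[P,vG]\Psi\|_{L^1L^2}\lesssim\eps\Lambda^{-1}T^{\nu+\delta},\qquad
\|[P,\psi^*H]\Psi\|_{L^1L^2}\lesssim\eps\Lambda^{-1}T^{1/2+\nu+\delta},\\
\|[P,G\psi]V\|_{L^1L^2}\lesssim\Lambda^{-1}\|w\nabla\psi\|_{L^2L^\infty}\|w^{-1}V\|_{L^2L^2}\lesssim\eps\Lambda^{-1}T^{1/2+\nu+\delta}.
\end{gather*}
All three are $O(\eps)$. Using $\|P_>u\|\lesssim\Lambda^{-1}\|\nabla u\|$ for $g'_{\rm II}$, we deduce from \eqref{eq:lot} that
\[
\|R_1\|_{L^1L^2}+\Lambda^{-1/2}\|R_2\|_{L^1L^2}\lesssim\eps\ell^2T^{\delta_k-3\nu}.
\]
Let $y=\|P_>\Psi\|+\Lambda^{-1/2}\|(\del P_>V,P_>V)\|$. Then $\|P_>V\|\le\Lambda^{-1}\|\nabla P_>V\|\le\Lambda^{-1/2}y$. The energy inequalities and \eqref{eq:P1} give
\[
y(s)\lesssim\eps\ell^2T^{\delta_k-3\nu}+\eps\int_0^s\big(\jb{s'}^{-1}+\Lambda^{-1/2}\jb{s'}^{-1/2}\big)y(s')\,ds',\qquad s\le t_2 .
\]
The integral of the coefficient in brackets is $O(\ell+\sqrt{T/\Lambda})=O(\ell)$. Gronwall's inequality thus costs a factor $e^{C\eps\ell}\lesssim T^\nu$, and so $y\lesssim\eps\ell^2T^{\delta_k-2\nu}\lesssim\eps T^{\delta_k}/\ell$.
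\end{proof}

We turn to the low frequency part $\Theta=P\Psi$. From here to the end of this subsection, all spacetime norms are over $\J$.

\begin{lemma}\label{lem:Theta}
We have
\begin{gather}
\|\nabla^j\Theta\|_{L^\infty L^2}+\big\|\mathbf 1_{\{r\ge\jb t/4\}}\,w^{-1}\Pi_-\nabla^j\Theta\big\|_{L^2L^2}\lesssim\Lambda^j\N\qquad(j=0,1),\label{eq:Th1}\\
\|\del\Theta\|_{L^\infty L^2}\lesssim\Lambda\N,\qquad \|\D\Theta\|_{L^1L^2}\lesssim T^{1/2}\N,\label{eq:Th2}\\
\|\Box\Theta\|_{L^1L^2}+\|w^{-1}\gd\Theta\|_{L^2L^2}\lesssim T\N/\ell .\label{eq:Th3}
\end{gather}
\end{lemma}

\begin{proof}
The bound \eqref{eq:Th1} follows from \eqref{eq:B1} and \eqref{eq:Pminus}. Write a term of $g$ as $U\Gamma\Psi'$, with $U=Z^Jv$ and $\Psi'=\hZ^K\psi$. We use \eqref{eq:B1}, together with \eqref{eq:P1} if the factor of lower order is undifferentiated and \eqref{eq:P3} otherwise. Any loss from \eqref{eq:P3} is absorbed by $\delta_k-\delta_{k-1}$ in the first bound of each line below:
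\begin{align*}
\text{type I:}&\quad \|U\|_{L^\infty}\|\Psi'\|_{L^\infty L^2}\lesssim T^{-1}\N,&&\|(\del U,U)\|_{L^\infty}\lesssim T^{-1+\nu},\\
\text{type II:}&\quad \|w\Psi'\|_{L^\infty}\|U\|_{X}\lesssim\N/\ell,&&\|w\del\Psi'\|_{L^\infty}\|U\|_X\lesssim T^\nu\N .
\end{align*}
It follows that $\|g\|_{L^\infty L^2}\lesssim\N$ and $\|g\|_{L^1L^2}\lesssim T^{1/2}\N$. The same bounds hold for $\D\hZ^K\psi$ whenever $|K|\le k$. Since $\D\Theta=Pg$, we obtain \eqref{eq:Th2}.

Next, $\Box\Theta=-P\Db g$. For a term of type II,
\[
\|\del(U\Psi')\|_{L^1L^2}\lesssim T\|\Psi'\|_{L^\infty}\|U\|_X+T^{1/2}\|w\del\Psi'\|_{L^\infty}\|U\|_X\lesssim T\N/\ell .
\]
For a term of type I we eliminate the time derivative of $\Psi'$ by
\[
\del_t(U\Psi')=-\del_a(U\alpha^a\Psi')+(\del_tU+\alpha^a\del_aU)\Psi'+U\D\Psi' .
\]
Since $P\nabla$ has norm $O(\Lambda)$ on $L^2$, this gives $\|P\del(U\Psi')\|_{L^1L^2}\lesssim(\Lambda+T^\nu)\N\lesssim T\N/\ell$. We have now bounded $\Box\Theta$, and \eqref{eq:waveghost} completes the proof of \eqref{eq:Th3}.
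\end{proof}

\begin{proposition}\label{prop:KG}
We have $\|V\|_{X([0,t])}\lesssim\eps\jb t^{1/2+\delta_k}/\ell(t)$.
\end{proposition}

\begin{proof}
It suffices to bound the contribution of $\J$ by $C\eps T^{1/2+\delta_k}/\ell$. Put
\[
\mathcal M=\eps\N T^{1/2}/\ell=\eps\,\ell T^{-1/2}\Lambda\N\le\eps T^{1/2+\delta_k}/\ell .
\]

\textbf{Step 1: reduction to the outgoing low frequency part.} With $\phi=\chi\Pi_+H\psi$ we have
\[
\psi^*H\Psi=\psi^*HP_>\Psi+(1-\chi)\psi^*H\Theta+\chi\psi^*H\Theta_-+\phi^*\Theta .
\]
By \eqref{eq:P1} and Lemma \ref{lem:high}, the first term on the right is $O(\eps T^{1/2+\delta_k}/\ell)$ in $L^1L^2$. The same is true of $f'$, by \eqref{eq:lot}. On the support of $1-\chi$ we have $|\psi|\lesssim\eps T^{-5/4}$, and everywhere $w|\psi|\lesssim\eps T^{-1/2}$. Hence \eqref{eq:Th1} shows that the second and third terms are $O(\eps\N)$ in $L^1L^2$.

It remains to prove that $\|u\|_{X(\J)}\lesssim\mathcal M$, where $-\Box u+u=\re(\phi^*\Theta)$ with zero data at $t_1$. Put $b=\sigma\del_-\phi$ and $\zeta=e^pb$. Since $\del_-\phi$ lies in the range of $\Pi_+$, we have $\zeta=\Pi_-\zeta$. Moreover $\zeta$ is supported in $\{r\ge\jb t/4\}$. By \eqref{eq:P1}, \eqref{eq:P2} and \eqref{eq:P4},
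\begin{equation}\label{eq:phi}
\begin{gathered}
|\phi|\lesssim\eps T^{-1/2},\qquad w^2(|\del\phi|+|\zeta|)\lesssim\eps\ell T^{-1/2},\qquad |\del_+\phi|\lesssim\eps T^{-3/2},\\
w|\del_\perp\phi|+|\Box\phi|+|\del_\perp\zeta|\lesssim\eps T^{-5/4},\qquad w|\del_r\zeta|\lesssim\eps T^{-1/4}.
\end{gathered}
\end{equation}

\textbf{Step 2: the normal form.} Let $\tilde u=u-\re(\phi^*\Theta)$. By Lemma \ref{lem:Theta} and \eqref{eq:phi},
\begin{equation}\label{eq:corr}
\|\phi^*\Theta\|_{X}\lesssim\eps T^{-1/2}(\Lambda+T/\ell)\N+\eps\ell\N\lesssim\mathcal M .
\end{equation}
By \eqref{eq:frame}, $(\del_-\phi)^*\del_+\Theta=(\del_-\phi)^*(\D\Theta-\sigma\del_\perp\Theta)$. Therefore
\[
-\Box\tilde u+\tilde u=\re\Box(\phi^*\Theta)=\re\big(R+b^*\del_\perp\Theta\big),
\]
where
\[
R=(\Box\phi)^*\Theta+\phi^*\Box\Theta-(\del_+\phi)^*\del_-\Theta+2(\del_\perp\phi)^*\del_\perp\Theta-(\del_-\phi)^*\D\Theta .
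\]
By Lemma \ref{lem:Theta} and \eqref{eq:phi}, the $L^1L^2$ norms of these five terms are bounded, in order, by constant multiples of
\[
\eps T^{-1/4}\N,\qquad \eps T^{1/2}\N/\ell,\qquad \eps T^{-1/2}\Lambda\N,\qquad \eps T^{1/4}\N,\qquad \eps\ell\N .
\]
Thus $\|R\|_{L^1L^2}\lesssim\mathcal M$.

\textbf{Step 3: the remaining term.} The spatial integral of
\[
\del_rf\,\del_\perp h-\del_\perp f\,\del_rh=\del_1f\,\del_2h-\del_2f\,\del_1h
\]
vanishes. We apply this with $f=\tilde u$ and $h=\zeta^*\Theta$, and write $\del_t=\del_+-\del_r$. This gives
\[
\int\del_t\tilde u\;\zeta^*\del_\perp\Theta\,dx=\int\Big(\del_+\tilde u\;\zeta^*\del_\perp\Theta-\del_\perp\tilde u\;\zeta^*\del_r\Theta-\del_\perp\tilde u\,(\del_r\zeta)^*\Theta+\del_r\tilde u\,(\del_\perp\zeta)^*\Theta\Big)dx .
\]
Now integrate in time. As $\zeta=\Pi_-\zeta$, the first two terms are bounded, using \eqref{eq:Th1}, by a constant times
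\[
\|w^{-1}\gd\tilde u\|_{L^2L^2}\,\|w^2\zeta\|_{L^\infty}\,\big\|\mathbf 1_{\{r\ge\jb t/4\}}w^{-1}\Pi_-\nabla\Theta\big\|_{L^2L^2}\lesssim\|\tilde u\|_X\,\eps\ell T^{-1/2}\Lambda\N=\|\tilde u\|_X\mathcal M .
\]
The third term is $O(\|\tilde u\|_X\,\eps T^{1/4}\N)$ and the fourth is $O(\|\tilde u\|_X\,\eps T^{-1/4}\N)$. By \eqref{eq:corr}, the data of $\tilde u$ at $t_1$ have size $O(\mathcal M)$. Hence \eqref{eq:X} gives $\|\tilde u\|_X^2\lesssim\mathcal M^2+\mathcal M\|\tilde u\|_X$. Together with \eqref{eq:corr}, this proves $\|u\|_X\lesssim\mathcal M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:end}

Propositions \ref{prop:sharp}, \ref{prop:Dirac} and \ref{prop:KG}, with the case $I=0$, give \eqref{eq:B1} and \eqref{eq:B2} with $C\eps$ in place of $\eps_1$. The constant $C$ does not depend on $C_1$. We choose $C_1\ge2C$ and then $\eps$ small. The continuity argument now gives the following statement.

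\begin{proposition}\label{prop:apriori}
Assume \textbf{H2a}. For each $C_*$ there is $\eps_0>0$ such that the following holds. Suppose that the data are in $C_c^\infty$ and satisfy \eqref{eq:data} with $\eps\le\eps_0$, and that the solution exists on $[0,T_*)$ and satisfies \eqref{eq:S}. Then \eqref{eq:B1}, Lemma \ref{lem:weak} and Proposition \ref{prop:sharp} hold on $[0,T_*)$, with constants independent of $\eps$ and $T_*$. If $T_*<\infty$, the solution extends beyond $T_*$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Global existence and time decay.} Under \textbf{A} we may take $C_*=0$, so small data in $C_c^\infty$ give global solutions. General data satisfying \eqref{eq:data} are limits of such data in the norm \eqref{eq:data}. By \eqref{eq:B1} and local well-posedness, the corresponding solutions converge in $H^N\times H^{N+1}\times H^N$, locally uniformly in time. The limit is the unique global solution, and it inherits Lemma \ref{lem:weak} and Proposition \ref{prop:sharp}. Since $3\theta\le\kappa$, \eqref{eq:P1} gives \eqref{eq:decay}.

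\textbf{Scattering of $v$.} By \eqref{eq:weakv}, $f_0\in L^1([0,\infty);L^2)$. Hence $\tilde v$ scatters linearly in $H^1\times L^2$. By \eqref{eq:quad}, so does $v$.

\textbf{Asymptotics of $\psi$.} Fix a ray and write $n(z)=|z|^2z$. Consider the continuous functions $d$ on $[t_q,\infty)$, with values in the range of $\Pi_+(\omega)$, such that $\sup t^{1-3\theta}|d|\le C\eps$. Since $|A|\lesssim\eps$, \eqref{eq:ODE} shows that for a suitable $C$ the map
\[
d\longmapsto\int_t^\infty\Big(E-\frac cs\big(n(A+d)-n(A)\big)\Big)ds
\]
is a contraction of this set. If $d$ is the fixed point, then $\A=A+d$ solves $t\,\frac{d}{dt}\A=c|\A|^2\A$ exactly, and it depends continuously on $(q,\omega)$.

For a nonzero solution of this equation, $|\A|^{-2}$ is an affine function of $\log t$ with slope $-2\re c$. We have $|\A(t_q)|\lesssim\eps\jb q^{-1+2\theta}$, and so $|\A(t_q)|^2\log t_q\lesssim\eps^2$. Therefore $\A$ extends to all $t\ge1$, with $|\A|\lesssim\eps\jb q^{-1+2\theta}$. Setting $A_\infty=\A|_{t=1}$ and solving the equation gives \eqref{eq:profile}.

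In $\W$, the bound on $d$ and \eqref{eq:weakpsi} give $|\psi-r^{-1/2}\A|\lesssim\eps t^{-3/2+3\theta}$. The time slices of $\W$ have area $O(t^{3/2})$. Outside $\W$ we have $\jb q\gtrsim t^{1/2}$, and both functions are $O(\eps r^{-1/2}\jb q^{-1+2\theta})$. Their $L^2$ norms there are thus $O(\eps t^{-1/4+\theta})$. This proves \eqref{eq:asy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Both traces in \eqref{eq:c} are trigonometric polynomials. Hence $c$ and $\re c$ each vanish either identically or at finitely many points.

(i) We have $c\equiv0$ if and only if one of the traces vanishes identically. The matrices $I_2,\alpha^1,\alpha^2,\gamma^0$ form an orthogonal basis for the trace inner product. So $\tr(\Pi_+\Gamma)\equiv0$ if and only if $\Gamma\in\CC\gamma^0$, which gives the stated criterion.

If $c\equiv0$, then \eqref{eq:g0} and \eqref{eq:cubic} give $\D\tilde\psi=(g_0+\mathcal T)+\Pi_-(\psi^*H\psi)G\psi$. By Lemma \ref{lem:weak} and \eqref{eq:P1},
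\[
\|g_0+\mathcal T\|\lesssim\jb t^{-3/2+\theta},\qquad \|w|\psi|^3\|\lesssim\jb t^{-1}.
\]
By \eqref{eq:Y}, the Duhamel integral over $[t_1,t_2]$ tends to zero in $L^2$ as $t_1\to\infty$, uniformly in $t_2$. Hence $\tilde\psi$ scatters linearly. Since $\|\psi-\tilde\psi\|\to0$, so does $\psi$.

(ii) Let $u$ be an $L^2$ solution of $\D u=0$. Then $\mathbf 1_{\{q<t\}}(t-q)^{1/2}u(t,(t-q)\omega)$ converges in $L^2(dq\,d\omega)$ as $t\to\infty$. For data in $C_c^\infty$ this is \eqref{eq:asy} with $F=H=0$. The general case follows by density and conservation of $\|u\|$.

If $\psi$ scatters linearly, then by \eqref{eq:asy} the profile $\A(t)$ converges in $L^2(dq\,d\omega)$. But for every $\lambda\ge1$,
\[
\|\A(\lambda t)-\A(t)\|_{L^2}=\big\|A_\infty\big(e^{c|A_\infty|^2\log\lambda}-1\big)\big\|_{L^2}
\]
does not depend on $t$, so it must vanish. This forces $c|A_\infty|^3=0$, and hence $A_\infty=0$. Under \textbf{H1a} the charge is conserved and $|\A|=|A_\infty|$, so \eqref{eq:asy} gives $\|A_\infty\|_{L^2}=\|\psi_0\|$.

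(iii) Here $\re c<0$ almost everywhere, and $|\A|^2=|A_\infty|^2/(1-2\re c\,|A_\infty|^2\log t)$. The claim follows from \eqref{eq:asy} and dominated convergence.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Choose $\omega_0$ with $c_0:=\re c(\omega_0)>0$. Let $\varphi\in C_c^\infty$ be nonzero, with $\|\jb x^{N+1}\varphi\|_{H^N}\le1$, and let $\psi^{\rm lin}$ be the free solution with data $\varphi$. We apply Theorem \ref{thm:main} with $F=H=0$ and use linearity. It shows that $A^{\rm lin}=r^{1/2}\psi^{\rm lin}_+$ converges along each ray to a continuous function $A^{\rm lin}_\infty$, whose $L^2$ norm is $\|\varphi\|>0$.

The rotations generated by $\widehat\Omega$ commute with $\D$ and rotate $|A^{\rm lin}_\infty|$. We may therefore assume that $2m:=|A^{\rm lin}_\infty(q_0,\omega_0)|>0$ for some $q_0$. Set $\tau_0=1/(c_0m^2)$ and $T_\eps=\exp(\tau_0\eps^{-2})$.

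Fix $M$. Suppose that, for some arbitrarily small values of $\eps$, the solution with data $(\eps\varphi,0,0)$ satisfies $|\psi|\le M\eps\jb t^{-1/2}$ on $[0,T_*)$. Here $T_*$ is the smaller of $T_\eps$ and the lifespan. Since $r\le\frac32t$ in $\W$, \eqref{eq:S} holds with $C_*=\frac32M^2\tau_0\max|c|$, which does not depend on $\eps$. By Proposition \ref{prop:apriori}, for small $\eps$ we have $T_*=T_\eps$, and \eqref{eq:ODE} holds with a constant independent of $\eps$.

Consider the ray $(q_0,\omega_0)$. Choose $t_1\ge t_{q_0}$, independent of $\eps$, so large that
\[
|A^{\rm lin}(t_1)|\ge\tfrac74m,\qquad \int_{t_1}^{T_\eps}|E|\,dt\le\tfrac12m\eps .
\]
By local well-posedness, $\psi/\eps\to\psi^{\rm lin}$ uniformly on $[0,t_1]\times\RR^2$ as $\eps\to0$. Thus $|A(t_1)|\ge\frac32m\eps$ for small $\eps$, and \eqref{eq:ODE} gives
\[
|A(t)|\ge m\eps+c_0\int_{t_1}^t|A(s)|^3\,\frac{ds}s,\qquad t_1\le t<T_\eps .
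\]
By comparison with the corresponding differential equation,
\[
|A(t)|^2\ge\big((m\eps)^{-2}-2c_0\log(t/t_1)\big)^{-1}
\]
as long as the bracket is positive. The right side tends to infinity as $\log(t/t_1)\to\frac12\tau_0\eps^{-2}$. For small $\eps$ this happens before $T_\eps$, which contradicts the assumed bound on $\psi$. \qed

\end{document}
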